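\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\Pol}{\mathscr P}
\newcommand{\M}{\mathbf M}
\newcommand{\LL}{\mathsf L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dH}{d_{\mathcal H_2}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\VG}{VG}

\title{\textbf{Optimal Variance--Gamma approximation\\ on every Wiener chaos}}
\author{Claude}
\date{Autonomous unpublished manuscript}

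\begin{document}
\maketitle

\begin{abstract}
Let $Y\sim\VG_c(r,\theta,\sigma)$ be a centered Variance--Gamma random variable, and let $F$ have the same variance and belong to a Wiener chaos of arbitrary order $q$. We prove that for $r\ne1$ the total variation, Kolmogorov and Wasserstein distances between $F$ and $Y$ are all comparable to the largest difference among their first $K$ cumulants, where $K$ does not depend on $F$. For $r=1$ the bounds lose a logarithm or a square root, and these losses are necessary. The optimal rate was previously known only for $q=2$ and twice differentiable test functions. Six cumulants suffice for $q=2$ and $q=3$, whereas the six moment theorem is false on every even chaos of order at least four. We also find the exact rates for the generalized Rosenblatt process at extreme critical exponents.
\end{abstract}

\noindent\textbf{Keywords}: Cumulant, generalized Rosenblatt process, Malliavin calculus, six moment theorem, total variation distance, Variance--Gamma approximation, Wiener chaos\\
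\textbf{MSC 2020}: 60F05, 60G15, 60H07, 62E17

\section{Introduction and results}

\subsection{Motivation and related results}

For $r>0$, $\theta\in\R$ and $\sigma>0$, the centered Variance--Gamma law $\VG_c(r,\theta,\sigma)$ is the law of
\[
Y=\theta(G-r)+\sigma\sqrt G\,N,
\]
where $G$ is chi-squared with $r$ degrees of freedom and $N$ is an independent standard Gaussian variable. The case $r=1$ contains the product of two Gaussian variables, and the case $r=2$ contains the Laplace law. We compare $Y$ with an element $F$ of the $q$-th Wiener chaos $\HH_q$ through the cumulant differences
\[
\M_K(F)=\max_{2\le \ell\le K}|\kappa_\ell(F)-\kappa_\ell(Y)|.
\]
We write $\dTV$, $\dK$ and $\dW$ for the total variation, Kolmogorov and $1$-Wasserstein distances. The smooth distance $\dH(F,Y)$ is the supremum of $|\E h(F)-\E h(Y)|$ over all $h$ with $\|h'\|_\infty,\|h''\|_\infty\le1$. The notation $x\lesssim y$ means $x\le Cy$, and $x\asymp y$ means $x\lesssim y\lesssim x$.

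The model for our problem is the optimal fourth moment theorem of Nourdin and Peccati \cite{NP15}. On every chaos, it identifies the total variation rate of normal approximation in terms of the third and fourth cumulants. See \cite{CCL26} for a recent extension to densities of vectors.

For Variance--Gamma targets, bounds by cumulants have been confined to $q=2$. Eichelsbacher and Th\"ale \cite{ET15} proved the six moment theorem on $\HH_2$. Wasserstein bounds of order $\sqrt{\M_6(F)}$ are in \cite{AAPS19,Gau22}. The closest result to ours is due to Azmoodeh, Eichelsbacher and Th\"ale \cite{AET}:
\begin{equation}\label{eq:AET}
\dH(F,Y)\asymp\M_6(F)\qquad\text{for }F\in\HH_2\text{ with }\E F^2=\E Y^2 .
\end{equation}
By smoothing \eqref{eq:AET}, Gaunt and Li \cite{GL23} obtained Kolmogorov bounds, of order $\M_6(F)^{1/3}$ when $r>1$. On higher chaoses, the known convergence criteria involve iterated Gamma operators \cite{ET15,APP15,Kre19}, and their reduction to cumulants is the subject of \cite[Conjecture 6.8]{APY21}. Two extensions of \eqref{eq:AET} are left open in \cite[Remark 1.3]{AET}: non-smooth distances and chaoses of higher order. We obtain both.

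\subsection{Statement of the main results}

Put $\LL(x)=\log(e+1/x)$, with $0\cdot\LL(0)=0$.

\begin{thm}[\textbf{Optimal approximation on every chaos}]\label{thm:main}
Let $q\ge2$ and $Y\sim\VG_c(r,\theta,\sigma)$. There is an integer $K\ge6$ such that the following holds for all $F\in\HH_q$ with $\E F^2=\E Y^2$. The integer $K$ and the implied constants depend only on $q,r,\theta,\sigma$.
\begin{itemize}
\item[(a)] If $r\ne1$, then
\[
\dTV(F,Y)\asymp\dK(F,Y)\asymp\dW(F,Y)\asymp\dH(F,Y)\asymp\M_K(F).
\]
\item[(b)] If $r=1$, then $\dH(F,Y)\asymp\M_K(F)$ and
\begin{gather*}
\M_K(F)\lesssim\dW(F,Y)\lesssim\M_K(F)\,\LL(\M_K(F)),\\
\M_K(F)\lesssim\dK(F,Y)\le\dTV(F,Y)\lesssim\sqrt{\M_K(F)}.
\end{gather*}
\end{itemize}
The lower bounds hold for every $K$, with constants depending also on $K$.
\end{thm}

One would like to take $K=6$. This is possible on the second and third chaos, but not in general.

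\begin{thm}[\textbf{The number of cumulants}]\label{thm:six}\leavevmode
\begin{itemize}
\item[(a)] For $q=2$ and $q=3$, Theorem \ref{thm:main} holds with $K=6$.
\item[(b)] Let $q\ge4$ be even, $\theta\ne0$ and $\sigma>0$. For every sufficiently large $r$ there are $F_n\in\HH_q$ with $\E F_n^2=\E Y^2$ and $\M_6(F_n)\to0$ that converge in law to a limit different from $Y$.
\item[(c)] If $q$ is even, $\theta=0$ and $r$ is an integer, then Theorem \ref{thm:main} requires $K\ge q+1$.
\end{itemize}
\end{thm}

For $r=1$ and $q=2$ we can give the exact order of each distance.

\begin{prop}\label{prop:exact}
Let $r=1$, and let $F=\frac12\sum_i\lambda_i(N_i^2-1)\in\HH_2$ satisfy $\E F^2=\E Y^2$. Let $\lambda_+$ and $\lambda_-$ be the largest and the smallest $\lambda_i$. Let $v$ be the variance of the sum of the remaining terms, and put $s=\frac12(\lambda_++\lambda_-)-\theta$. If $\M_6(F)$ is small enough, then $\M_6(F)\asymp|s|+v$ and
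\[
\dW(F,Y)\asymp|s|+v\,\LL(v),\qquad \dK(F,Y)\asymp\dTV(F,Y)\asymp|s|\,\LL(|s|)+\sqrt v .
\]
\end{prop}

\begin{rem}\leavevmode
\begin{itemize}
\item[(a)] Taking $s=0$ shows that the upper bounds in Theorem \ref{thm:main}(b) are attained.
\item[(b)] For $q\ge4$, even the qualitative statement that finitely many cumulants force convergence to $Y$ appears to be new. The same is true of the six moment theorem on $\HH_3$.
\item[(c)] The proof of Theorem \ref{thm:six}(b) shows that the combination of cumulants $\Delta$ in \eqref{eq:Delta} can be negative when $\theta\neq0$. So it cannot dominate a variance of Gamma operators on all of $\HH_q$, as it does for $q=2$; compare \cite[Conjecture 6.8]{APY21}.
\item[(d)] For $q\ge4$ the integer $K$ comes from a compactness argument and is not explicit. We do not decide whether six cumulants force convergence in law for $q\geq4$ when $\theta=0$, or when $r$ is small.
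\item[(e)] The proof does not use the Variance--Gamma Stein equation. We write $F$ as a quadratic form in $2r$ almost Gaussian variables plus a remainder, with total error $\delta$. The main step is to show that finitely many cumulants control $\delta^2$. The distances are then expanded up to $O(\delta^2)$ by repeated integration by parts, in the spirit of \cite{NP15}.
\end{itemize}
\end{rem}

\subsection{Application to the generalized Rosenblatt process}

For $\gamma_1,\gamma_2\in(-1,-\frac12)$ with $\gamma_1+\gamma_2>-\frac32$, let $F_{\gamma_1,\gamma_2}$ be the double Wiener--It\^o integral of
\[
(x_1,x_2)\mapsto\int_0^1(t-x_1)_+^{\gamma_1}(t-x_2)_+^{\gamma_2}\,dt,
\]
divided by its standard deviation. Put $\zeta_i=-\gamma_i-\frac12$ and let $\zeta=\zeta_1\to0$. Bai and Taqqu \cite{BT17} proved that $F_{\gamma_1,\gamma_2}$ converges in law in two regimes:
\begin{itemize}
\item[(a)] $\gamma_2$ tends to a point of $(-1,-\frac12)$, and the limit is $Y\sim\VG_c(1,0,1)$;
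\item[(b)] $\zeta_2=\zeta_1/\rho$ with $\rho\in(0,1)$, and the limit $Y$ is the standardized product of two centered Gaussian variables with correlation $2\sqrt\rho/(1+\rho)$.
\end{itemize}

\begin{thm}\label{thm:BT}
The distances between $F_{\gamma_1,\gamma_2}$ and $Y$ have the following exact orders.
\[
\begin{array}{c|ccc}
&\dH&\dW&\dK\text{ and }\dTV\\\hline
\text{\rm(a)}&\zeta^{1/2}&\zeta^{1/2}&\zeta^{1/2}\log(1/\zeta)\\
\text{\rm(b)}&\zeta^2&\zeta^2\log(1/\zeta)&\zeta
\end{array}
\]
\end{thm}

The first column corrects the order $\zeta$ stated for both regimes in the first arXiv version of \cite{AET}. That statement rests on $\kappa_\ell(F_{\gamma_1,\gamma_2})=\kappa_\ell(Y)+O(\zeta)$, which fails for $\ell=3$ in regime (a) and is not sharp in regime (b).

\section{Background material}

\subsection{Multiple integrals and contractions}\label{sec:chaos}

We work with an isonormal process over an infinite-dimensional Hilbert space; see \cite{NP12,Nua06}. Let $J_m$ be the projection on $\HH_m$ and put $\Pol_m=\HH_0\oplus\dots\oplus\HH_m$. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a random variable and the Hilbert--Schmidt norm of a tensor or operator. On $\Pol_m$, all $L^p$ and Malliavin--Sobolev norms are equivalent. We put $\Gamma(G,G')=\langle DG,DG'\rangle$, and $H_\alpha(x)=\prod_iH_{\alpha_i}(x_i)$ denotes a product of Hermite polynomials.

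The Wick product of $X\in\HH_w$ and $Z\in\HH_m$ is $X\diamond Z=J_{w+m}(XZ)$. For $X\in\HH_w$, define a symmetric Hilbert--Schmidt operator $M_X$ on $\bigoplus_{m\ge1}\HH_m$ by
\[
\E[(M_XZ)Z']=\E[X(Z\diamond Z')].
\]
Its blocks are multiples of the kernel of $X$, viewed as an operator between tensors of orders $e$ and $w-e$, where $0<e<w$. For $X'\in\HH_{w'}$, the number $\|M_XM_{X'}\|^2$ is a positive combination of the squared norms of the contractions of the two kernels of orders $0<e<\min(w,w')$. We have
\[
\|M_X\|_{\rm op}^2\le\|M_X^2\|,\qquad\|M_XM_{X'}\|^2\le\|M_X^2\|\,\|M_{X'}^2\|.
\]
Integration by parts gives the standard identity
\begin{equation}\label{eq:k4}
\kappa_4(X)=\frac3w\sum_{0<m<2w}\Big(w-\frac m2\Big)\|J_m(X^2)\|^2 .
\end{equation}

A joint cumulant of multiple integrals is a linear combination of connected diagrams. The vertices are the kernels, and each edge contracts arguments of two different kernels. We use two consequences of the Cauchy--Schwarz inequality.
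\begin{itemize}
\item If the vertices are partitioned into blocks, each contracted along its own edges, then the diagram is bounded by the product of the norms of the blocks.
\item Suppose that the vertices other than $X$ are divided into two groups, both adjacent to $X$. Then the kernel of $X$ acts as an operator between the groups, and its norm may be replaced by $C\|M_X\|_{\rm op}$. We call this \emph{splitting at $X$}.
\end{itemize}

\subsection{Variance--Gamma laws and the second chaos}

Let $a>0>b$ be the roots of $x^2-2\theta x-\sigma^2$. Then $\kappa_\ell(Y)/(\ell-1)!=\frac r2(a^\ell+b^\ell)$ for $\ell\ge2$. Following \cite{APP15}, put
\begin{equation}\label{eq:Delta}
p(x)=x^2(x-a)^2(x-b)^2=\sum_{\ell=2}^6p_\ell x^\ell,\qquad \Delta(F)=\sum_{\ell=2}^6p_\ell\frac{\kappa_\ell(F)}{(\ell-1)!}.
\end{equation}
Then $\Delta(Y)=0$, so $|\Delta(F)|\lesssim\M_6(F)$. For $F=\frac12\sum\lambda_i(N_i^2-1)$ we have $\kappa_\ell(F)/(\ell-1)!=\frac12\sum\lambda_i^\ell$ and $\Delta(F)=\frac12\sum p(\lambda_i)$.

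\begin{lem}\label{lem:second}
On bounded subsets of $\HH_2$ we have $\M_K\lesssim\M_6$ for every $K$.
\end{lem}

\begin{proof}
Write $x^\ell=p(x)u(x)+x^2u'(x)$ with polynomials $u,u'$ and $\deg u'\le3$. The second term contributes $O(\M_5(F))$ to $\kappa_\ell(F)-\kappa_\ell(Y)$. The first contributes a multiple of $\sum p(\lambda_i)u(\lambda_i)=O(\Delta(F))$.
\end{proof}

\subsection{Limits of multiple integrals}\label{sec:limits}

Let $d=2r$ be an integer and let $w_1,\dots,w_d\in\{1,\dots,q-1\}$ be \emph{weights}. A symmetric $d\times d$ matrix $B$ is \emph{graded} if $B_{ij}=0$ unless $w_i+w_j=q$. It is \emph{admissible} if, in addition, its eigenvalues are $a$ and $b$, each with multiplicity $r$. Put $Q_B(x)=\frac12(\langle Bx,x\rangle-\Tr B)$. From now on $N$ is a standard Gaussian vector, so that $Q_A(N)\sim Y$ for admissible $A$.

The next lemma follows from the description of limits of Gaussian polynomials by Herry, Malicet and Poly \cite{HMPb}, in the weighted form given by Assaad \cite{Ass26}. The use of tail bounds to reduce the degree is also in \cite{Ass26}. We include a short proof.

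\begin{lem}\label{lem:limit}
Let $F_n\in\HH_q$ converge in law to $Y$. Then $r$ is an integer. Along a subsequence there are weights $w$, an admissible $A$ and vectors $X_n\in\prod_i\HH_{w_i}$ such that $X_n\to N$ in law and $\|F_n-Q_A(X_n)\|\to0$. If $\theta\ne0$, all weights equal $q/2$.
\end{lem}

\begin{proof}
Take limits along a free ultrafilter. Let $\mathbf H_m$ be the Hilbert space of bounded sequences in $\HH_m$ modulo null sequences. Let $\mathbf P_m\subset\mathbf H_m$ be the orthogonal complement of all Wick products of two elements of lower positive order. For $X\in\mathbf P_m$ we have $\|M_X\|_{\rm op}\to0$, so all proper contractions of $X$ tend to zero.

Choose orthonormal bases of the spaces $\mathbf P_m$, and give the elements of $\mathbf P_m$ the weight $m$. By \cite{NuP05,PT05}, the basis elements $X_i$ have in the limit the joint moments of independent standard Gaussian variables $N_i$. By the product formula, $H_\alpha(X)$ equals the Wick power $X^{\diamond\alpha}$ in the limit. Induction on $m$ shows that the $H_\alpha(X)$ with $w\cdot\alpha=m$ span a dense subspace of $\mathbf H_m$. Hence $(F_n)=\sum_{w\cdot\alpha=q}c_\alpha H_\alpha(X)$, and $\sum c_\alpha H_\alpha(N)$ has the moments, and therefore the law, of $Y$.

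A Gaussian polynomial of exact degree $k$ has tails at least $\exp(-Ct^{2/k})$ for large $t$ \cite[Theorem 6.12]{Jan97}. So our polynomial has degree at most two. From here on we use only its first six cumulants.

The linear part $G$ has weight $q$, so it is independent of the quadratic part. The operator $A$ of the quadratic part maps $\mathbf P_m$ to $\mathbf P_{q-m}$. If $\lambda_i$ are its eigenvalues, then
\[
0=\Delta(Y)=\sigma^4\E G^2+\tfrac12\sum p(\lambda_i).
\]
Thus $G=0$ and the nonzero $\lambda_i$ lie in $\{a,b\}$. The values of $\kappa_2$ and $\kappa_3$ show that both multiplicities equal $r$. The range of $A$ has an orthonormal basis of elements of pure weight, which we take as $X$.

Finally, on the weights different from $q/2$, the operator $A$ anticommutes with the sign of $w-q/2$, so its spectrum there is symmetric. If $\theta\ne0$, then $a\ne-b$, and this part is trivial.
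\end{proof}

Conversely, every finite sum $\sum_{w\cdot\alpha=q}c_\alpha H_\alpha(N)$ with positive integer weights is a limit of elements of $\HH_q$, in law and with all moments. It suffices to take $\sum c_\alpha X_n^{\diamond\alpha}$ with independent, asymptotically standard Gaussian $X_{i,n}\in\HH_{w_i}$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Until Section \ref{sec:end}, $F=F_n\in\HH_q$ converges in law to $Y$ along the subsequence of Lemma \ref{lem:limit}, and the weights are fixed. We suppress the index $n$. All asymptotic notation refers to $n\to\infty$, and constants may depend on the sequence.

\subsubsection{Frames}

For $X\in\prod_i\HH_{w_i}$ put
\[
M_i=M_{X_i},\qquad\ve^2=\ve(X)^2=\sum_i\|M_i^2\|^2,\qquad T_i^*Z=X_i\diamond Z .
\]
The adjoint $T_i$ contracts all arguments of the kernel of $X_i$ with $Z$. We call $Z$ \emph{reduced} if $T_iZ=0$ for all $i$; constants are reduced. We call $X$ a \emph{frame} if $T_iX_j=\delta_{ij}$ for all $i,j$.

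Suppose that $\ve\to0$ and $\omega:=\sum\|T_iX_j-\delta_{ij}\|\to0$, as holds for the vectors of Lemma \ref{lem:limit}. The product formula gives, in operator norm on each $\Pol_m$,
\begin{equation}\label{eq:CCR}
X_i=T_i+T_i^*+O(\ve^{1/2}),\quad\Gamma(X_i,\cdot)=w_iT_i+O(\ve^{1/2}),\quad[T_i,T_j^*]=\delta_{ij}+o(1).
\end{equation}
The $T_i$ commute exactly. For bounded reduced $Z_\alpha\in\Pol_q$ it follows that
\begin{equation}\label{eq:orth}
H_\alpha(X)Z_\alpha=T^{*\alpha}Z_\alpha+o(1),\qquad\Big\|\sum H_\alpha(X)Z_\alpha\Big\|^2=\sum\alpha!\,\|Z_\alpha\|^2+o(1).
\end{equation}

\begin{lem}\label{lem:red}
Under these assumptions the following holds.
\begin{itemize}
\item[(a)] Each $Z\in\Pol_q$ is within $O(\sum\|T_iZ\|)$ of a reduced variable.
\item[(b)] $X$ is within $O(\omega)$ of a frame.
\item[(c)] Each $Z\in\HH_m$, $m\le q$, equals $\sum T^{*\alpha}Z_\alpha$ with reduced $Z_\alpha\in\HH_{m-w\cdot\alpha}$. Each $Z\in\Pol_q$ equals $\sum H_\alpha(X)Z_\alpha$ with reduced $Z_\alpha\in\Pol_{q-w\cdot\alpha}$. In both cases $\|Z_\alpha\|\lesssim\|Z\|$.
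\end{itemize}
\end{lem}

\begin{proof}
Put $\nu(Z)=\sum\|T_iZ\|$ and $\Pi=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}T^{*\alpha}T^\alpha$. This is a finite sum on $\Pol_q$, and it preserves each chaos. In $T_i\Pi Z$, move $T_i$ to the right of $T^{*\alpha}$ using \eqref{eq:CCR}. The main terms cancel, and every error term contains a factor $T^\alpha Z$ with $\alpha\ne0$. Hence $\nu(\Pi Z)=o(1)\nu(Z)$. So $\Pi^kZ$ converges geometrically to a reduced $Z^\circ$, and $Z-Z^\circ=\sum T_i^*Z_i$ with $\|Z_i\|\lesssim\nu(Z)$.

This proves (a) and, by induction on $m$, the first part of (c). For the second part, replace $T^{*\alpha}Z_\alpha$ by $H_\alpha(X)Z_\alpha$, decompose the error $o(\|Z\|)$ again, and iterate.

For (b), order the indices by increasing weight. Successively replace $X_j$ by a variable in $\HH_{w_j}$ that is reduced with respect to $X_1,\dots,X_{j-1}$, using (a), and normalize it.
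\end{proof}

Define
\[
\delta^2=\inf\big\{\ve(X)^2+\|F-Q_A(X)\|^2:\ X\text{ a frame},\ A\text{ admissible}\big\}.
\]
By Lemmas \ref{lem:limit} and \ref{lem:red}(b), $\delta\to0$. If $\delta=0$ then $F\sim Y$, so we assume $\delta>0$. Fix $A$ and $X$ for which the expression in braces is $(1+o(1))\delta^2$. Put
\[
\tau_{ijk}=\E[X_iX_jX_k],\qquad U_{ij}=X_iX_j-X_i\diamond X_j-\delta_{ij},
\]
and let $\eta_{ij}$ be the orthogonal projection of $U_{ij}$ on the reduced variables. For a symmetric matrix $g$ write
\[
\eta(g)=\sum g_{ij}\eta_{ij},\qquad\tau(g)_k=\sum g_{ij}\tau_{ijk},\qquad\kappa(g)=\sum g_{ij}g_{kl}\,\kappa(X_i,X_j,X_k,X_l),
\]
and define $U(g)$ like $\eta(g)$.

\begin{lem}\label{lem:cum}
Let $Z,Z'\in\Pol_q$ be bounded and reduced.
\begin{itemize}
\item[(a)] A joint cumulant of $m$ coordinates of $X$ is $O(\ve)$, $O(\ve^2)$, $O(\ve^{5/2})$ for $m=3$, $m=4$, $m\ge5$, respectively. A joint cumulant of $Z$ and $m$ coordinates is $0$, $\E[Z\eta_{ij}]$, $O(\ve^{3/2})$ for $m=1$, $m=2$, $m\ge3$. A joint cumulant of $Z$, $Z'$ and at least one coordinate is $O(\ve^{1/2})$.
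\item[(b)] $U_{ij}=O(\ve)$ and $U_{ij}=\sum_k\tau_{ijk}X_k+\eta_{ij}+O(\ve^{3/2})$. All chaos components of $\eta_{ij}$ have order greater than $|w_i-w_j|$. Moreover, $\tau_{ijk}=0$ unless $w_i,w_j,w_k$ satisfy the strict triangle inequalities.
\item[(c)] $\E[(X_i\diamond X_j)(X_k\diamond X_l)]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\Tr(M_iM_kM_jM_l)$. Consequently
\begin{equation}\label{eq:iijj}
\kappa(X_i,X_i,X_j,X_j)=\|U_{ij}\|^2+\|M_iM_j\|^2 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(a) The statements with $Z$ and $m\le2$ follow from $T_iZ=0$. In the other cases, a connected diagram vanishes if some vertex $X_i$ has only one neighbour, because $X$ is a frame and $Z,Z'$ are reduced. So assume that each $X_i$ has at least two neighbours. Two adjacent coordinates then form a block of norm $O(\ve)$, which we call a pair. Splitting at a coordinate gains a factor $\ve^{1/2}$, which settles the last statement.

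A connected graph of minimal degree at least two on $m$ vertices contains a path on $\min(m,5)$ vertices. This gives one pair for $m=3$ and two disjoint pairs for $m=4$. For $m\ge5$ it gives two pairs on opposite sides of a vertex at which we split.

With $Z$ and $m\ge3$ there is a pair $\{X',X''\}$. If another coordinate has a neighbour outside the pair, split at that coordinate, with this neighbour alone on one side. Otherwise the other coordinates are adjacent to exactly $X'$ and $X''$, and $Z$ is adjacent to, say, $X'$. Split at $X'$, with $Z$ alone on one side. In both cases one side contains a pair.

(b) Only contractions of orders $0<e<\min(w_i,w_j)$ occur in $U_{ij}$. This gives its size and its chaos orders. The projection on reduced variables preserves each chaos, and $\tau_{ijk}=\E[U_{ij}X_k]$. The statements about $\eta$ and $\tau$ follow.

Next, $T_kU_{ij}-\tau_{ijk}$ consists of triangles on $X_i,X_j,X_k$ in which $X_i$ or $X_j$ keeps a free argument. Test against a kernel of norm one and split at that vertex. The result is $O(\ve^{3/2})$. Now apply Lemma \ref{lem:red}(a) to $U_{ij}-\sum\tau_{ijk}X_k$.

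(c) Sort the pairings by the numbers of edges joining $\{i,j\}$ to $\{k,l\}$. If one of the four numbers is zero, the frame condition leaves only the Kronecker terms. The other pairings sum to the trace. For \eqref{eq:iijj}, expand $\|X_iX_j\|^2$.
\end{proof}

\begin{lem}\label{lem:normal}
There are a graded matrix $B=A+O(\delta)$ and reduced $Z_\alpha=O(\delta)$ such that
\[
F=Q_B(X)+\RR(X),\qquad\RR(x)=\sum_{w\cdot\alpha\le q}H_\alpha(x)Z_\alpha ,
\]
where no $\alpha$ in the sum contains two indices, equal or not, whose weights add up to $q$. Up to $o(\delta)$ in each coefficient,
\begin{equation}\label{eq:normal}
\RR(x)=\RR^\sharp(x)-\tfrac12\eta(A)-\tfrac12\langle\tau(A),x\rangle,\qquad\RR^\sharp(x)=\sum_{|\alpha|\ne1}H_\alpha(x)Z^\sharp_\alpha ,
\end{equation}
with $Z_\alpha^\sharp\in\HH_{q-w\cdot\alpha}$ and the same restriction on $\alpha$. Moreover
\begin{equation}\label{eq:min}
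\delta^2\lesssim\ve^2+\Tr p(B)+\sum\|Z_\alpha^\sharp\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $R=F-Q_A(X)$, so that $R=J_qR-\frac12U(A)$. Write $J_qR=\sum T^{*\alpha}Z_\alpha^\sharp$. By \eqref{eq:orth} and Lemma \ref{lem:cum}(b),
\[
R=\sum H_\alpha(X)Z_\alpha^\sharp-\tfrac12\eta(A)-\tfrac12\langle\tau(A),X\rangle+o(\delta).
\]
Decompose the error by Lemma \ref{lem:red}(c). If $\alpha$ contains two indices with weights adding up to $q$, then $|\alpha|=2$ and the coefficient is a constant. We move these terms into $Q_B$.

It remains to show that the coefficients $Z^\sharp_{e_i}$ with $|\alpha|=1$ are $o(\delta)$. Put $W=A^{-1}(Z_{e_i}^\sharp)_i$. Then $W_i\in\HH_{w_i}$ is reduced and $O(\delta)$. Since $\|M_i\|_{\rm op}\to0$, the vector $X+W$ has $\omega=o(\delta)$ and $\ve(X+W)=\ve+o(\delta)$. So it is within $o(\delta)$ of a frame. Also $Q_A(X+W)=Q_A(X)+\sum X_iZ_{e_i}^\sharp+O(\delta^2)$. The $Z_{e_i}^\sharp$ are centered, so \eqref{eq:orth} gives
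\[
\|F-Q_A(X+W)\|^2=\|R\|^2-\sum\|Z_{e_i}^\sharp\|^2+o(\delta^2).
\]
The choice of $(A,X)$ now forces $Z_{e_i}^\sharp=o(\delta)$.

Finally, let $A'$ be obtained from $B$ by rounding its eigenvalues to $a$ or $b$. It is admissible: for $\theta\ne0$ all matrices are graded, and for $\theta=0$ we have $A'=\sigma B(B^2)^{-1/2}$. Since $\|B-A'\|^2\lesssim\Tr p(B)$, using $(A',X)$ in the definition of $\delta$ gives \eqref{eq:min}.
\end{proof}

\subsubsection{A second order expansion}

In this and the next subsection, series in $t$ are formal, and error terms apply to each coefficient. Put $C=(I-tA)^{-1}$ and $g=C-I$. Let $\rho_k$ be the random tensor obtained by averaging $\nabla^k\RR(x)$ over a centered Gaussian $x$ with covariance $C$. Put
\[
\ell_0=\tfrac12\eta(g)+t(\rho_0-\E\rho_0),\qquad\ell_1=\tfrac12\tau(g)+t\rho_1,\qquad\beta(g)=\kappa(g)-\|\tau(g)\|^2-\|\eta(g)\|^2 .
\]

\begin{prop}\label{prop:exp}
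We have $\log\E e^{tF}=\log\E e^{tQ_B(N)}+\Phi_1+\Phi_2+o(\delta^2)$, where
\[
\Phi_1=t\sum_\alpha\E[Z_\alpha]\,\E\big[H_\alpha((I-tB)^{-1/2}N)\big]
\]
and
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_2={}&\tfrac18\beta(g)+\tfrac1{12}\langle\tau,g^{\otimes3}\tau\rangle+\tfrac12\E\ell_0^2+\tfrac12\E\langle\ell_1,C\ell_1\rangle\\
&+\tfrac t2\E\langle\eta,C^{\otimes2}\rho_2\rangle+\tfrac t6\E\langle\tau,C^{\otimes3}\rho_3\rangle+\tfrac{t^2}2\sum_{k\ge2}\tfrac1{k!}\E\langle\rho_k,C^{\otimes k}\rho_k\rangle .
\end{split}
\end{equation}
In $\Phi_2$, $\RR$ may be replaced by the right-hand side of \eqref{eq:normal}.
\end{prop}

\begin{proof}
Put $\mathcal T=\frac16\sum\tau_{ijk}\partial_{ijk}$ and $\mathcal K=\frac1{24}\sum\kappa(X_i,X_j,X_k,X_l)\partial_{ijkl}$. Let $\psi$ be a polynomial and let $Z,Z'=O(\delta)$ be reduced. The moment--cumulant formula and Lemma \ref{lem:cum}(a) give, up to $o(\delta^2)$,
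\begin{align*}
\E\psi(X)&=\E\big[(1+\mathcal T+\tfrac12\mathcal T^2+\mathcal K)\psi(N)\big],\\
\E[\psi(X)Z]&=\E Z\;\E[(1+\mathcal T)\psi(N)]+\tfrac12\sum\E[Z\eta_{ij}]\,\E\partial_{ij}\psi(N),\\
\E[\psi(X)ZZ']&=\E[ZZ']\,\E\psi(N).
\end{align*}
Apply these to $\E e^{tF}=\E[e^{tQ_B(X)}(1+t\RR(X)+\frac12t^2\RR(X)^2)]+O(\delta^3)$ and take the logarithm. The term linear in $\mathcal T$ vanishes because $Q_B$ is even. The other linear term is $\Phi_1$. In the quadratic terms we may replace $B$ by $A$, and we evaluate them with the Gaussian identity
\[
\frac{\E[e^{tQ_A(N+y)}\RR(N+y)]}{\E e^{tQ_A(N)}}=e^{\langle y,gy\rangle/2}\sum_k\frac1{k!}\langle\rho_k,(Cy)^{\otimes k}\rangle,
\]
in which only $N$ is integrated. The contributions are:
\begin{itemize}
\item from $\mathcal K$ and $\frac12\mathcal T^2$: $\frac18\kappa(g)+\frac1{12}\langle\tau,g^{\otimes3}\tau\rangle+\frac18\langle\tau(g),g\tau(g)\rangle$;
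\item from $\mathcal T$ and $\RR$: $\frac t2\E\langle\tau(g),C\rho_1\rangle+\frac t6\E\langle\tau,C^{\otimes3}\rho_3\rangle$;
\item from $\eta$ and $\RR$: $\frac t2\E[\eta(g)\rho_0]+\frac t2\E\langle\eta,C^{\otimes2}\rho_2\rangle$;
\item from $\RR^2$ and the logarithm: $\frac{t^2}2\operatorname{Var}\rho_0+\frac{t^2}2\sum_{k\ge1}\frac1{k!}\E\langle\rho_k,C^{\otimes k}\rho_k\rangle$.
\end{itemize}
Completing the squares gives \eqref{eq:Phi}.
\end{proof}

\subsubsection{The cumulants control $\delta^2$}

\begin{prop}\label{prop:key}
We have $\delta^2\lesssim\M_6(F)$ if $\theta=0$, and $\delta^2\lesssim\M_8(F)$ if $\theta\ne0$.
\end{prop}

\begin{proof}[Proof for $\theta=0$]
By scaling let $\sigma=1$. Then $A^2=I$, $C=(I+tA)/(1-t^2)$ and $g=(tA+t^2I)/(1-t^2)$. The number $\Delta(F)$ is obtained from $\log\E e^{tF}$ by the linear map
\[
t^2\mapsto2,\qquad t^4\mapsto-8,\qquad t^6\mapsto6,
\]
which sends all other powers to zero.

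The odd part of $(I-tB)^{-1}$ only links indices whose weights add up to $q$, and no $\alpha$ in $\RR$ contains such a pair. Hence $\Phi_1$ is odd in $t$ and does not contribute. For the same reason, the tensors associated with $\RR^\sharp$ have the form
\[
\sum_{j\ge0}\Big(\frac{t^2}{1-t^2}\Big)^j\rho_{k,j},
\]
where $\rho_{k,j}$ is the standard Gaussian average of $\frac1{j!}(\frac12\sum\partial_i^2)^j\nabla^k\RR^\sharp$. The entry of $\rho_{k,0}$ with indices $i_1,\dots,i_k$ lies in the chaos of order $q-w_{i_1}-\dots-w_{i_k}$. For $j\ge1$ the same entry of $\rho_{k,j}$ has only components of lower order. In particular $\rho_{k,0}\perp\rho_{k,1}$. Let $E_1,\dots,E_7$ be the images of the seven terms of \eqref{eq:Phi}.

\emph{Terms 1, 3 and 4.} The even part of $\beta(g)$ is $(t^2\beta(A)+t^4\beta(I))/(1-t^2)^2$, so $E_1=\frac12\beta(A)+\frac12\beta(I)$. Next,
\begin{align*}
\ell_0&=tZ_0^\sharp+\tfrac12(t^2+t^4)\eta(I)+t^3y+t^5y'+O(t^6),\\
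\ell_1&=\tfrac12(t^2+t^4)\tau(I)+t^3z+O(t^5),
\end{align*}
where $y,y'\in\Pol_{q-1}$ are orthogonal to $Z_0^\sharp$. Therefore
\[
E_3=\|Z_0^\sharp\|^2+\tfrac12\|\eta(I)\|^2+3\|y\|^2,\qquad E_4=\tfrac12\|\tau(I)\|^2+3\big\|z+\tfrac12A\tau(I)\big\|^2 .
\]
By Lemma \ref{lem:cum}(c), $\kappa(A)=\|U(A)\|^2+\sum A_{ij}A_{kl}\Tr(M_iM_kM_jM_l)$. Bessel's inequality gives $\|U(A)\|^2\ge\|\tau(A)\|^2+\|\eta(A)\|^2$. Since $A$ is orthogonal, the Cauchy--Schwarz inequality then yields $\beta(A)\ge-\sum\|M_iM_k\|^2$. Put $\mathsf u=\sum\|U_{ij}\|^2$. With \eqref{eq:iijj} we obtain
\[
E_1+E_3+E_4\ge\tfrac12\beta(A)+\tfrac12\kappa(I)+\|Z_0^\sharp\|^2\ge\tfrac12\mathsf u+\|Z_0^\sharp\|^2 .
\]

\emph{Term 2.} We have $E_2=\frac12\|\tau\|^2+\frac52\langle\tau,(A\otimes A\otimes I)\tau\rangle$. Write $\tau=\tau'+\tau''$, where $\tau'$ keeps the entries with $w_i+w_j+w_k\ge2q$. The nonzero entries of $(A\otimes A\otimes I)\tau'$ violate a strict triangle inequality, so only $\tau''$ contributes to the inner product. Three signs $s_1,s_2,s_3$ satisfy $s_1s_2+s_1s_3+s_2s_3\ge-1$. Since $\tau''$ is symmetric, diagonalizing $A$ gives
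\[
E_2\ge\tfrac12\|\tau\|^2-\tfrac56\|\tau''\|^2 .
\]

\emph{Term 5.} Its even part only involves $\E\langle\eta,(A\otimes I)\rho_2\rangle$. The entry $(i,j)$ of $(A\otimes I)\rho_2$ has chaos orders at most $w_i-w_j$, while those of $\eta_{ij}$ exceed $|w_i-w_j|$. Hence $E_5=0$.

\emph{Term 7.} In a nonzero entry of $\rho_k$, any two weights add up to less than $q$. This property cannot hold both before and after applying $A$ to two indices. So only the part of $C^{\otimes k}$ without $A$ contributes, and
\[
E_7=\sum_{k\ge2}\frac1{k!}\Big(\frac{(k-1)(3k-2)}2\|\rho_{k,0}\|^2+3\|\rho_{k,1}\|^2\Big).
\]

\emph{Term 6.} The nonzero entries of $(A\otimes I\otimes I)\rho_3$ have $w_i\ge w_j+w_k$, so this tensor is orthogonal to $\tau$. Hence
\[
E_6=\tfrac53\langle\tau,A^{\otimes3}\E\rho_{3,0}\rangle+\langle\tau,A^{\otimes3}\E\rho_{3,1}\rangle .
\]
The two inner products involve disjoint parts of $\tau'$, namely those where the sum of the weights equals $2q$ and exceeds $2q$. Thus
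\[
E_6\ge-\tfrac34\|\tau'\|^2-\tfrac{25}{27}\|\rho_{3,0}\|^2-\tfrac12\|\rho_{3,1}\|^2 .
\]
The term $k=3$ of $E_7$ is $\frac76\|\rho_{3,0}\|^2+\frac12\|\rho_{3,1}\|^2$, which absorbs the last two terms with room to spare in $\rho_{3,0}$.

Now add up. We have $\|\tau\|^2\le\mathsf u$ by Bessel's inequality, and $\ve^2\le3\mathsf u$ by \eqref{eq:k4} and \eqref{eq:iijj}. For some $c>0$ this gives
\[
\Delta(F)\ge\tfrac12\Tr p(B)+\tfrac16\mathsf u+c\sum\|Z_\alpha^\sharp\|^2+o(\delta^2).
\]
By \eqref{eq:min}, $\delta^2\lesssim\Delta(F)\lesssim\M_6(F)$.
\end{proof}

\begin{proof}[Proof for $\theta\ne0$]
Changing signs if necessary, let $\theta>0$, so that $|b|<a$. All weights equal $q/2$. Rotate $X$ so that $A=a\Pi_a+b\Pi_b$ is diagonal, with coordinate projections $\Pi_a,\Pi_b$. This changes $\ve$ by at most a constant factor. Then $g=g_a\Pi_a+g_b\Pi_b$ with $g_\lambda=\lambda t/(1-\lambda t)$.

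The polynomial $\RR$ is affine and $\E Z_0=0$, so $\Phi_1=0$. Let $\lambda_i+\mu_i$ be the eigenvalues of $B$, with $\lambda_i\in\{a,b\}$ and $\mu_i=O(\delta)$. By Proposition \ref{prop:exp}, $\log\E e^{tF}-\log\E e^{tY}=\Psi(t)+o(\delta^2)$, where
\begin{align*}
\Psi={}&\sum_i\Big(\frac{\mu_i}2\,t\,g_{\lambda_i}+\frac{\mu_i^2}{4\lambda_i^2}g_{\lambda_i}^2\Big)+\tfrac18\kappa(g)+\tfrac1{12}\langle\tau,g^{\otimes3}\tau\rangle-\tfrac18\|\tau(g)\|^2\\
&+\tfrac18\langle\tau(g-tA),C\tau(g-tA)\rangle+\tfrac t2\E[\eta(g)Z_0]+\tfrac{t^2}2\|Z_0\|^2 .
\end{align*}
This is a polynomial of degree at most $8$ divided by $(1-at)^3(1-bt)^3$. Suppose that $\M_8(F)=o(\delta^2)$ along a subsequence. Then all coefficients of the numerator are $o(\delta^2)$, and so are all partial fraction coefficients of $\Psi$.

The term of order $t^2$ at infinity gives $Z_0=o(\delta)$. Write $\tau_{aaa},\tau_{aab},\dots$ for the blocks of $\tau$. At $t=1/a$, the coefficient of $g_a^3$ is $\frac1{12}\|\tau_{aaa}\|^2+\frac18\|\Pi_a\tau(\Pi_a)\|^2$. So $\tau_{aaa}=o(\delta)$, and likewise $\tau_{bbb}=o(\delta)$. We discard these blocks. The coefficient of $g_a^2$ at $t=1/a$ is then
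\begin{equation}\label{eq:double}
\tfrac18\kappa(\Pi_a)-\tfrac\vartheta8\big(2\|\tau_{aab}\|^2+\|\tau(\Pi_a)\|^2\big)+\frac1{4a^2}\sum_{\lambda_i=a}\mu_i^2,\qquad\vartheta=\frac{|b|}{a-b}<\frac12 .
\end{equation}

For $W\in\HH_{q/2}$, the identity \eqref{eq:k4} and Bessel's inequality give
\[
\kappa_4(W)\ge\tfrac32\|J_{q/2}(W^2)\|^2\ge\tfrac32\sum_{\lambda_k=b}\E[W^2X_k]^2 .
\]
Take $W=\sum_{\lambda_i=a}\xi_iX_i$ and average over a standard Gaussian vector $\xi$. This yields $2\|\tau_{aab}\|^2+\|\tau(\Pi_a)\|^2\le2\kappa(\Pi_a)$. As $\vartheta<\frac12$, we conclude from \eqref{eq:double} that $\kappa(\Pi_a)=o(\delta^2)$.

By \eqref{eq:iijj}, $\|M_i^2\|=o(\delta)$ whenever $\lambda_i=a$. For such $i$ and all $j$ we get $\|M_iM_j\|=o(\delta)$, and hence $U_{ij}=o(\delta)$. Thus $\tau=o(\delta)$. The two double poles now give $\kappa(\Pi_b)=o(\delta^2)$ and $\mu_i=o(\delta)$ for all $i$. So $\ve=o(\delta)$, $\Tr p(B)=o(\delta^2)$ and $Z_0^\sharp=Z_0+O(\ve)+o(\delta)=o(\delta)$. This contradicts \eqref{eq:min}.
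\end{proof}

\subsubsection{Upper bounds}

Write $Q=Q_A$, $R=F-Q(X)$ and $\overline\Gamma_{ij}=\Gamma(X_i,X_j)-w_i\delta_{ij}=O(\ve)$. Let $\varphi$ be the standard Gaussian density on $\R^d$. For a random variable, $O^*(u)$ means that each Malliavin--Sobolev norm is $O(u)$. For a function on $\R^d$, it means that each Schwartz seminorm is finite for large $n$ and is $O(u)$.

We use the superconvergence theorem of Herry, Malicet and Poly \cite[Theorem 4]{HMPa}. It states that if $X_n\in\prod\HH_{w_i}$ converges in law to $N$, then
\[
\limsup_n\E\big[\det(\Gamma(X_{n,i},X_{n,j}))^{-k}\big]<\infty\qquad\text{for every }k.
\]
By the usual integration by parts \cite[Section 2.1]{Nua06}, if $G=O^*(u)$, then the measure $\E[G\mathbf 1_{\{X\in dx\}}]$ has a density $p_G=O^*(u)$.

\begin{lem}\label{lem:dens}
There are polynomials $P_0,P_1$, with coefficients $O(\delta)$ and degrees bounded in terms of $q$, such that $p_1=(1+P_0)\varphi+O^*(\delta^2)$ and $p_R=P_1\varphi+O^*(\delta^2)$.
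\end{lem}

\begin{proof}
For $Z\in\Pol_m$, the formula $\E[X_iG]=w_i^{-1}\E\Gamma(X_i,G)$ with $G=\psi(X)Z$ gives
\begin{equation}\label{eq:ode}
(x_i+\partial_i)p_Z=w_i^{-1}\Big(p_{\Gamma(X_i,Z)}-\sum_j\partial_jp_{\overline\Gamma_{ij}Z}\Big).
\end{equation}
If $(x+\nabla)u=f$, then the Fourier transforms satisfy
\[
\hat u(\xi)=e^{-|\xi|^2/2}\hat u(0)+\mathrm i\int_0^1e^{-(1-s^2)|\xi|^2/2}\langle\xi,\hat f(s\xi)\rangle\,ds .
\]
The integral operator is continuous on Schwartz functions. It maps polynomial multiples of $\varphi$ to polynomial multiples of $\varphi$, and raises the degree by at most one.

The last sum in \eqref{eq:ode} is $O^*(\ve\|Z\|)$, and we iterate on the first term. By \eqref{eq:CCR}, a product of $k$ operators $\Gamma(X_i,\cdot)$ is $O(\ve)$ on $\Pol_m$ once $k>m+2q$. Indeed, each $T_i$ lowers the order, so the terms with at most one factor $O(\ve^{1/2})$ vanish. Hence $p_Z$ is a polynomial of bounded degree times $\varphi$, with coefficients $O(\|Z\|)$, plus $O^*(\ve\|Z\|)$.

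Apply this to $Z=R$. Apply it also to $Z=\overline\Gamma_{ij}$, and insert the result in \eqref{eq:ode} for $Z=1$.
\end{proof}

Put $\|h\|_{(m)}=\sup_x(1+|x|)^{-m}(|h(x)|+|h'(x)|+|h''(x)|)$.

\begin{prop}\label{prop:local}
There is $K_0\ge8$, depending only on $q,r,\theta,\sigma$, such that $\M=\M_{K_0}(F)$ satisfies the following.
\begin{itemize}
\item[(a)] $|\E h(F)-\E h(Y)|\lesssim\M\|h\|_{(m)}$ for each $m$, uniformly in $h$.
\item[(b)] If $r\ge2$, then $\dW(F,Y)+\dTV(F,Y)\lesssim\M$.
\item[(c)] If $r=1$, then $\dW(F,Y)\lesssim\M+\delta^2\LL(\delta)$ and $\dTV(F,Y)\lesssim\delta+\M\,\LL(\M)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: smooth test functions.} Put $\Lambda(h)=\E[h(Q(N))P_0(N)+h'(Q(N))P_1(N)]$. By Lemma \ref{lem:dens}, there are $e_0,e_1=O^*(\delta^2)$ such that
\begin{equation}\label{eq:first}
\E h(Q(X))+\E[h'(Q(X))R]=\E h(Y)+\Lambda(h)+\int h(Q)e_0+\int h'(Q)e_1 .
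\end{equation}
By Taylor's formula, $\E h(F)-\E h(Y)=\Lambda(h)+O(\delta^2\|h\|_{(m)})$.

Since $A$ is orthogonally equivalent to a fixed matrix, $\Lambda$ lies in a fixed finite-dimensional space of functionals. Their Fourier transforms are analytic near the real line. So they are determined by their values on polynomials, and hence by their values on $1,x,\dots,x^{K_0}$ for some fixed $K_0\ge8$. These values are $O(\M+\delta^2)$, which is $O(\M)$ by Proposition \ref{prop:key}. Thus $\Lambda$ can be represented by polynomials with coefficients $O(\M)$. This proves (a).

If $r=1$, a Gaussian computation gives $|\Lambda(e^{\mathrm it\,\cdot})|\to|P_1(0)|/\sigma$ as $t\to\infty$. So $P_1(0)$ is a linear function of $\Lambda$, and
\begin{equation}\label{eq:origin}
|p_R(0)|\lesssim\M\qquad(r=1).
\end{equation}

\emph{Step 2: localization.} It suffices to treat smooth $h$ with bounded derivatives and $\|h^{(k)}\|_\infty\le1$. Here $k=0$ for $\dTV$, while $k=1$ and $h(0)=0$ for $\dW$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
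\[
\chi_\delta(x)=\chi(|x|^2/\delta),\qquad\Theta'=\chi\Big(\delta^{-3/2}\big(\|DR\|_{\mathfrak H}^2+\textstyle\sum\overline\Gamma_{ij}^2\big)\Big),\qquad\Theta=(1-\chi_\delta(X))\Theta',
\]
where $\|\cdot\|_{\mathfrak H}$ is the norm of the underlying Hilbert space. By hypercontractivity, $1-\Theta'=O^*(\delta^m)$ for every $m$. Since $p_1$ and $p_{R^2/\delta^2}$ are bounded,
\begin{equation}\label{eq:bad}
\E\big[|h(F)-h(Q(X))|\,(1-\Theta)\big]\lesssim\delta^{r+k}.
\end{equation}
For $s\in[0,1]$ put $F_s=Q(X)+sR$ and $I_j(s)=\E[h^{(j)}(F_s)R^j\Theta]$. We claim that, for $k\le j\le3$,
\begin{equation}\label{eq:Ij}
|I_j(s)|\lesssim\delta^j\int_{|x|^2\ge\delta}|x|^{-2(j-k)}(1+|x|)^{-d-1}\,dx .
\end{equation}
Where $\Theta\neq0$, we have $|X|^2\ge\delta$, $\|DR\|_{\mathfrak H}=o(|X|)$ and $\overline\Gamma_{ij}=o(1)$. Hence $\|DF_s\|_{\mathfrak H}\ge c|X|$. Apply $j-k$ times the formula
\[
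\E[u'(F_s)G]=\E\big[u(F_s)\operatorname{div}\big(G\,DF_s/\|DF_s\|_{\mathfrak H}^2\big)\big],
\]
where $\operatorname{div}$ is the adjoint of $D$. On this set, the $m$-th derivatives of $\Theta$ and of $DF_s/\|DF_s\|_{\mathfrak H}^2$ are bounded by $W|X|^{-m}$ and $W|X|^{-m-1}$. Here $W=O^*(1)$ denotes a nonnegative polynomial functional that may change at each occurrence. Thus
\[
|I_j(s)|\lesssim\delta^j\,\E\big[W|X|^{-2(j-k)}\mathbf 1_{\{|X|^2\ge\delta\}}\big],
\]
and $p_W=O^*(1)$ gives \eqref{eq:Ij}. Note also that
\begin{equation}\label{eq:I0}
I_j(0)=\int h^{(j)}(Q)(1-\chi_\delta)\,p_{R^j\Theta'},\qquad p_{R^j\Theta'}=p_{R^j}+O^*(\delta^m)\ \text{ for every }m.
\end{equation}

\emph{Step 3: Wasserstein distance.} Let $k=1$. Taylor's formula and \eqref{eq:bad} give
\[
\E h(F)-\E h(Q(X))=I_1(0)+\int_0^1(1-s)I_2(s)\,ds+O(\delta^2).
\]
Here $I_1(0)=\E[h'(Q(X))R]+O(\delta^2)$. By \eqref{eq:Ij}, $I_2(s)$ is $O(\delta^2)$ if $r\ge2$, and $O(\delta^2\LL(\delta))$ if $r=1$. Now \eqref{eq:first} and Step 1 give both Wasserstein bounds.

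\emph{Step 4: total variation for $r\ge2$.} Let $k=0$. For $u=O^*(1)$ and $j\le2$ we have
\begin{equation}\label{eq:push}
\int h^{(j)}(Q)\,u=O(1),\qquad\int h^{(j)}(Q)\,\chi_\delta u=O(\delta^{r-j}).
\end{equation}
To see this, diagonalize $Q=\frac a2|x'|^2+\frac b2|x''|^2-r\theta$ with $x',x''\in\R^r$. The derivative of $Q$ along each of the vector fields $x'/(a|x'|^2)$ and $x''/(b|x''|^2)$ equals one. These fields are locally integrable on $\R^r$. Their divergences are locally finite measures, namely point masses for $r=2$ and multiples of $|x'|^{-2}$ and $|x''|^{-2}$ for $r\geq3$. Integrating by parts at most once in $x'$ and once in $x''$ gives the first estimate. The second follows from the first by the substitution $x=\sqrt\delta\,y$.

By \eqref{eq:I0} and \eqref{eq:push}, $I_1(0)=\E[h'(Q(X))R]+O(\delta^2)$ and $I_2(0)=O(\delta^2)$. By \eqref{eq:Ij}, $I_3(s)=O(\delta^2)$. Taylor's formula of third order and \eqref{eq:bad} show that $\E h(F)$ equals the left-hand side of \eqref{eq:first} up to $O(\delta^2)$. By \eqref{eq:push} and Step 1, the right-hand side is $\E h(Y)+O(\M)$.

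\emph{Step 5: total variation for $r=1$.} Let $k=0$. Lemma \ref{lem:dens} gives $\E h(Q(X))=\E h(Y)+O(\delta)$. By \eqref{eq:bad} and \eqref{eq:Ij} with $j=2$, we have $\E h(F)-\E h(Q(X))=I_1(0)+O(\delta)$. Integrate by parts in \eqref{eq:I0} along $\nabla Q/|\nabla Q|^2$. With $u=p_{R\Theta'}$ this gives
\[
|I_1(0)|\lesssim\int_{|x|^2\ge\delta}\Big(\frac{|u|}{|x|^2}+\frac{|\nabla u|}{|x|}\Big)dx\lesssim|p_R(0)|\,\LL(\delta)+\delta .
\]
Finally use \eqref{eq:origin} and $\M\lesssim\delta$, which holds by Step 1.
\end{proof}

\subsubsection{Lower bounds and conclusion}\label{sec:end}

Let $K\ge K_0$, and let $\mathsf d$ be $\dH(F,Y)$ or $\dK(F,Y)$. For $\ell\le K$ and $T\ge1$, write $x^\ell=x^\ell\chi(x^2/T^2)+h_T(x)$. The first term is smooth with compact support, and $\|h_T\|_{(K+1)}\lesssim1/T$. By Proposition \ref{prop:local}(a),
\[
\M_K(F)\lesssim\max_{\ell\le K}|\E F^\ell-\E Y^\ell|\le C_T\,\mathsf d+CT^{-1}\M_{K_0}(F),
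\]
with $C$ independent of $T$. Taking $T$ large gives $\M_K(F)\lesssim\mathsf d$.

Recall that $\dH\le\dW$, $\dK\le\dTV$ and $\delta^2\lesssim\M_{K_0}(F)$. We have therefore shown the following. Every sequence in $\HH_q$ that converges in law to $Y$ has a subsequence along which the upper bounds of Theorem \ref{thm:main} hold with $K_0$, and the lower bounds hold for every $K$.

Now consider all $F\in\HH_q$ with $\E F^2=\E Y^2$. On this set the four distances and each $\M_K$ are bounded. If a lower bound failed to be uniform, the corresponding distance would tend to zero along a sequence violating it. That sequence would converge in law to $Y$, a contradiction. In the same way, there is $c>0$ such that the upper bounds hold uniformly, with $K_0$, on $\{\dH(F,Y)<c\}$.

Finally, there is $K\ge K_0$ such that $\M_K(F)\ge1/K$ whenever $\dH(F,Y)\ge c$. Otherwise we would find a sequence with $\dH(F_n,Y)\ge c$ all of whose cumulants converge to those of $Y$. This is impossible because $Y$ is determined by its moments. With this $K$ the upper bounds hold for all $F$. The argument includes non-integer $r$, for which no sequence converges to $Y$.\qed

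\subsection{Proof of Theorem \ref{thm:six}}

\subsubsection{The second and third chaos}

We must show that $\M_K\lesssim\M_6$. For $q=2$ this is Lemma \ref{lem:second}. Let $q=3$. The odd cumulants of $F$ vanish, so for $\theta\ne0$ we have $\M_6(F)\ge|\kappa_3(Y)|>0$. We may therefore assume $\theta=0$.

Write $F=I_3(f)/6$ with $f$ symmetric, and sum over repeated indices. Put
\begin{gather*}
S_{ij}=f_{ikl}f_{jkl},\qquad V_{ijklm}=f_{ijx}f_{xky}f_{ylm},\\
f'_{ijk}=f_{ixy}f_{jyz}f_{kzx}+\tfrac12(S_{ix}f_{xjk}+S_{jx}f_{ixk}+S_{kx}f_{ijx}).
\end{gather*}
There are six connected cubic loopless multigraphs on six vertices. Their values are
\begin{gather*}
D_1=\|V\|^2,\qquad D_2=V_{ijklm}V_{ijlkm},\qquad D_3=V_{ijklm}V_{ikljm},\\
D_4=V_{ijklm}V_{ilkjm},\qquad D_5=\Tr S^3,\qquad D_6=\textstyle\sum_i(f_{ijk}S_{jk})^2 .
\end{gather*}
Here $D_3$ is the prism and $D_4$ is $K_{3,3}$. In the diagram formula, each graph has as coefficient its number of vertex labellings, divided by $2$ for each double edge. This gives $\kappa_2(F)=\|f\|^2/6$, $\kappa_4(F)=\langle f',f\rangle$ and
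\[
\kappa_6(F)=45D_1+90D_2+60D_3+10D_4+15D_5+\tfrac{45}2D_6 .
\]
Since $\|f'\|^2=D_3+3D_2+\frac34D_5+\frac32D_1$, we obtain
\begin{align*}
120\,\Delta(F)={}&20\|f'-\sigma^2f\|^2+5(D_1+4D_2+8D_3+2D_4)\\
&+5(D_1+2D_2)+5D_1+\tfrac{45}2D_6 .
\end{align*}
The two brackets are positive multiples of the squared norms of the symmetrizations of $V$ in all five indices and in the last three indices. Hence $D_1\le24\Delta(F)$.

Let $\lambda$ be the maximum of $\langle f,h^{\otimes3}\rangle$ over unit vectors $h$. At a maximizer $f(h,h,\cdot)=\lambda h$, so $\langle V,h^{\otimes5}\rangle=\lambda^3$. Therefore $\lambda^6\le24\Delta(F)$.

Suppose that $\M_K(F_n)/\M_6(F_n)\to\infty$. Then $\M_6(F_n)\to0$, and so $\lambda\to0$. In the proof of Lemma \ref{lem:limit}, the limiting polynomial then has no cubic part, since such a part involves only variables of weight one. The rest of that proof uses only six cumulants, so a subsequence converges in law to $Y$.

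Along it, $\delta^2\lesssim\M_6(F)$ by Proposition \ref{prop:key}. Since $\Phi_1$ is odd, the even cumulants of $F$ and $Q_B(N)$ differ by $O(\delta^2)$. The odd cumulants of $Q_B(N)$ vanish, because a graded matrix has symmetric spectrum when $q$ is odd. Lemma \ref{lem:second}, applied to $Q_B(N)$, now gives $\M_K(F)\lesssim\M_6(F)$. This contradiction proves (a).

\subsubsection{Failure of the six moment theorem}

Let $q\ge4$ be even and $\theta\ne0$. By scaling let $\sigma=1$. For $i\le m$ take independent standard Gaussian variables $\xi_i,\xi_i',\eta_i,\eta_i'$ with weights $1$, $\frac q2-1$, $q-1$, $\frac q2+1$, respectively. Put
\[
S=\sum_i(\xi_i^2-1),\qquad S'=\sum_i(\xi_i'^2-1),\qquad G=\sum_i(\xi_i\eta_i+\xi_i'\eta_i')+\frac cm\,SS' .
\]
Every Hermite monomial of $G$ has weight $q$. Integrating out $\eta$ and $\eta'$ gives, as formal series,
\[
\log\E e^{tG}=mt^2+\log\E\exp\big(y(Z+Z')+zZZ'\big),\qquad y=t^2\sqrt{m/2},\quad z=2ct,
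\]
where $Z=S/\sqrt{2m}$ and $Z'=S'/\sqrt{2m}$.

Let $m\to\infty$, so that $Z$ and $Z'$ become independent standard Gaussian variables. Up to order $t^6$, the terms of degree $0$ or $1$ in $y$ are $o(m)$. The terms of degree $2$ are $y^2/(1-z)+o(m)$, as in the Gaussian case. The term of degree $3$ is $mt^6/3$. Hence
\[
m^{-1}\log\E e^{tG}\longrightarrow t^2+\tfrac12t^4+ct^5+\big(\tfrac13+2c^2\big)t^6+O(t^7).
\]
Since $p(x)=x^6-4\theta x^5+(4\theta^2-2)x^4+4\theta x^3+x^2$, we get
\[
m^{-1}\Delta(G)\longrightarrow12c^2-20\theta c+8\theta^2 .
\]
For $c=5\theta/6$ the limit is $-\theta^2/3$. Fix this $c$, and fix $m$ with $\Delta(G)<0$.

Put $\mathbf c=(\kappa_\ell(G)/(\ell-1)!)_{\ell=2}^6$ and $\mathbf v(x)=\frac12(x^2,\dots,x^6)$. For $\beta>0$ consider $\mathbf y=\mathbf v(a)+\mathbf v(b)-\beta\mathbf c$ as a linear functional on the span of $x^2,\dots,x^6$. It defines the quadratic form $u\mapsto\mathbf y(x^2u^2)$ on polynomials of degree at most two.

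For $\beta=0$ this form is positive semidefinite, with kernel spanned by $(x-a)(x-b)$. On that polynomial it takes the value $-\beta\Delta(G)>0$. So the form is positive definite for small $\beta>0$, which we fix. Nonnegative polynomials in one variable are sums of squares. Hence $\mathbf y$ is an interior point of the convex cone generated by $\mathbf v(\R)$, and
\[
\mathbf y=\sum_{j=1}^J\pi_j\mathbf v(x_j)
\]
with $\pi_j>0$, distinct nonzero $x_j$ and $J\ge5$.

The vectors $\mathbf v'(x_1),\dots,\mathbf v'(x_5)$ are linearly independent. Put $n_j=\lfloor r\pi_j\rfloor$ and $n_0=\lfloor r\beta\rfloor$. For all large $r$, the implicit function theorem gives $x_j'$ such that
\[
n_0\mathbf c+\sum_jn_j\mathbf v(x_j')=r\big(\mathbf v(a)+\mathbf v(b)\big).
\]
Let $F^*$ be the sum of $n_0$ independent copies of $G$ and of independent variables $\frac12x_j'(\chi^2_{n_j}-n_j)$, the latter built from Gaussian variables of weight $q/2$. Then $F^*$ has exactly the first six cumulants of $Y$. It is a Gaussian polynomial of degree four, so by \cite[Theorem 6.12]{Jan97} its law differs from that of $Y$. By Section \ref{sec:limits}, $F^*$ is a limit of elements of $\HH_q$. Rescaling these by factors tending to one proves (b).

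\subsubsection{Symmetric targets}

Give $\xi_i$ the weight $1$ and $\eta_i$ the weight $q-1$, and put $F^*=\sigma\sum_{i\le r}\xi_i\eta_i+uH_q(\xi_1)$. As $u\to0$,
\[
\log\E e^{tF^*}=\log\E e^{tY}+u\,(q-1)!!\;t\Big(\frac{\sigma^2t^2}{1-\sigma^2t^2}\Big)^{q/2}+O(u^2).
\]
Thus $\M_q(F^*)=O(u^2)$ and $\M_{q+1}(F^*)\asymp|u|$. Approximate $F^*$ in $\HH_q$ and rescale by $1+O(u^2)$ to match the variance. Since $\dH\gtrsim\M_{q+1}$, the bound $\dH\lesssim\M_q$ fails. This proves (c).\qed

\subsection{Proof of Proposition \ref{prop:exact}}

It suffices to consider sequences with $\M=\M_6(F)\to0$. Since $\sum p(\lambda_i)\lesssim\M$, each $\lambda_i$ is close to $0$, $a$ or $b$, and the squares of those close to $0$ sum to $O(\M)$. The values of $\kappa_2$ and $\kappa_3$ show that exactly one $\lambda_i$ is close to $a$ and one is close to $b$. Thus $v\lesssim\M$. Put $e=|\lambda_+-a|+|\lambda_--b|$. The same two cumulants give $e\lesssim\M$, and the variance constraint gives $e\lesssim|s|+v$. Since $|s|\le e$ and $\M\lesssim e+v$, we get $\M\asymp|s|+v$.

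Put $\varrho=|s|+\sqrt v$. The Gaussian variables $N_+,N_-$ attached to $\lambda_\pm$ form a frame with $\ve=0$. So $\delta\lesssim\varrho$, and the upper bounds follow from Proposition \ref{prop:local}(c) and Lemma \ref{lem:second}.

For the lower bounds, Theorem \ref{thm:main} allows us to ignore errors $O(\M)$. Write
\[
F+\theta=\tfrac12(\lambda_+N_+^2+\lambda_-N_-^2)+Z',\qquad Z'=Z-s,
\]
where $Z$ is independent of $N_\pm$, centered and of variance $v$. Replacing $\lambda_+,\lambda_-$ by $a,b$ costs $O(\M)$ in $\dW$. It also costs $O(\M)$ in $\dK$. Indeed, the derivatives of the distribution function in $\lambda_\pm$ are multiples of densities of combinations of $\chi_3^2$ and $\chi_1^2$, and these densities are uniformly bounded.

So we compare $Y'=\frac12(aN_+^2+bN_-^2)$ with $Y'+Z'$. The Bessel density of $Y'$ satisfies
\[
f(y)=c_0\log_+(1/|y|)+O(1)\quad\text{on }\R,\qquad c_0=1/(\pi\sigma).
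\]
By hypercontractivity and the Paley--Zygmund inequality, each of the events $|Z|\asymp\sqrt v$ and $|Z'|\asymp\varrho$ has probability bounded below.

The function $z\mapsto\E|Y'+z|$ has second derivative $2f(-z)$. Hence $\E|Y'+Z|-\E|Y'|\gtrsim v\LL(v)$. This gives the Wasserstein bound, since the shift by $s$ costs $O(\M)$.

For $0<u<1$ we have $\PP(|Y'+z|\le u)=2u\,[c_0\log_+(1/\max(u,|z|))+O(1)]$. Take $u$ to be a small fixed multiple of $\varrho$. Then $\PP(|Y'|\le u)-\PP(|Y'+Z'|\le u)\ge u$, so $\dK(F,Y)\gtrsim\varrho$. Also
\[
\PP(Y'+Z'\le0)-\PP(Y'\le0)=-c_0\E[Z'\log_+(1/|Z'|)]+O(\varrho)=c_0s\log(1/\varrho)+O(\varrho).
\]
Since $|s|\log(1/|s|)\le|s|\log(1/\varrho)+\varrho$, the Kolmogorov bound follows.\qed

\subsection{Proof of Theorem \ref{thm:BT}}

By Proposition \ref{prop:exact}, it suffices to show that $|s|\asymp\zeta^{1/2}$ and $v=O(\zeta)$ in regime (a), and that $s=O(\zeta^2)$ and $v\asymp\zeta^2$ in regime (b).

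Let $\mathrm B$ be the beta function and $\beta_i=\mathrm B(\frac12-\zeta_i,2\zeta_i)^{-1/2}$. Define $V_i:L^2[0,1]\to L^2(\R)$ by $V_i\phi=\beta_i\int_0^1\phi(t)(t-\cdot)_+^{\gamma_i}dt$. For $t<t'$, the kernel of $V_i^*V_j$ is
\begin{equation}\label{eq:kernel}
\beta_i\beta_j\,\mathrm B(\tfrac12-\zeta_i,\zeta_i+\zeta_j)\,|t-t'|^{-\zeta_i-\zeta_j},
\end{equation}
and for $t>t'$ the roles of $i$ and $j$ are exchanged. The $\lambda_i$ are proportional to the eigenvalues of $\mathsf S+\mathsf S^*$, where $\mathsf S=V_1V_2^*$.

Let $\Pi$ be the projection on the constants in $L^2[0,1]$, and put $\Pi'=I-\Pi$ and $u_i=V_i1$. Then
\[
\mathsf S+\mathsf S^*=u_1\otimes u_2+u_2\otimes u_1+\mathsf E,\qquad\mathsf E=V_1\Pi'V_2^*+V_2\Pi'V_1^* .
\]
The part of rank two has eigenvalues $\|u_1\|\|u_2\|(c\pm1)$, where $c$ is the cosine of the angle between $u_1$ and $u_2$. We have $\|u_i\|\asymp1$.

\emph{Regime (a).} Here $\beta_1\asymp\zeta^{1/2}$, so $c=O(\zeta^{1/2})$. The kernel of $V_1^*V_1-\Pi$ is $O(\zeta)$ in every $L^k$ with $k<\infty$. The kernel of $V_2^*V_2$ is bounded in some $L^{k'}$ with $k'>1$. Hence
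\[
\|\mathsf E\|^2\le4\Tr(\Pi'V_1^*V_1\Pi'V_2^*V_2)=O(\zeta),
\]
and therefore $|s|+\sqrt v=O(\zeta^{1/2})$. All kernels \eqref{eq:kernel} are positive and $|t-t'|\le1$, so
\[
\kappa_3(F_{\gamma_1,\gamma_2})\gtrsim\Tr(\mathsf S^2\mathsf S^*)=\Tr(V_1^*V_1\,V_2^*V_1\,V_2^*V_2)\gtrsim\zeta^{1/2}.
\]
As $\kappa_3(Y)=0$, we get $|s|+v\gtrsim\zeta^{1/2}$. Thus $|s|\asymp\zeta^{1/2}$.

\emph{Regime (b).} For $x,y=O(\zeta)$ we have $\mathrm B(\frac12-x,y)=y^{-1}4^y(1+O(\zeta^2))$. So for $i\ne j$ the constant in \eqref{eq:kernel} is $c_*+O(\zeta^2)$, where $c_*=2\sqrt\rho/(1+\rho)<1$. Moreover $\log\iint|t-t'|^{-y}dt\,dt'=\frac32y+O(y^2)$. The linear terms cancel in $c$, and $c=c_*+O(\zeta^2)$.

Let $\mathsf G$ be the operator with kernel $-\log|t-t'|$; note that $\Pi'\mathsf G\Pi'\ne0$. With $c_{11}=c_{22}=1$ and $c_{12}=c_{21}=c_*$, we have in Hilbert--Schmidt norm
\[
V_i^*V_j=c_{ij}\big(\Pi+(\zeta_i+\zeta_j)\mathsf G\big)+O(\zeta^2).
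\]
It follows that
\[
\|\mathsf E\|^2=2\big(4\zeta_1\zeta_2+c_*^2(\zeta_1+\zeta_2)^2\big)\|\Pi'\mathsf G\Pi'\|^2+O(\zeta^3)\asymp\zeta^2 .
\]
It also follows that $\|V_i\Pi'\|_{\rm op}=O(\zeta^{1/2})$ and $\Pi'V_i^*u_j=O(\zeta)$. Hence $\mathsf Eu_j=O(\zeta^{3/2})$ and $\langle u_i,\mathsf Eu_j\rangle=O(\zeta^2)$.

Up to $O(\zeta^{3/2})$ in Hilbert--Schmidt norm, $\mathsf E$ therefore acts on the orthogonal complement of $u_1$ and $u_2$. This gives $v\asymp\zeta^2$. The two extreme eigenvalues are simple and isolated, so $\mathsf E$ moves them by $O(\max|\langle u_i,\mathsf Eu_j\rangle|+\|\mathsf E\|^2)=O(\zeta^2)$. Thus
\[
\frac{\lambda_+}{\lambda_-}=\frac{c_*+1}{c_*-1}+O(\zeta^2)=\frac ab+O(\zeta^2).
\]
Together with $\lambda_+^2+\lambda_-^2=a^2+b^2-2v$, this gives $s=O(\zeta^2)$.\qed

\end{document}
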